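\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem*{theorem}{Theorem}

\tikzset{strand/.style={very thick,-stealth},
         back/.style={dashed,-stealth},
         halo/.style={draw=black!8,line width=6pt,shorten <=7pt,shorten >=7pt}}
\newcommand{\Yshape}{\fill[black!8] (0,0)--(2,0)--(2,2)--(3,2)--(3,4)--(0,4)--cycle;}
\newcommand{\Rows}[1]{\foreach \y/\w in {0.5/2,1.5/2,2.5/3,3.5/3}
  {\draw[#1] (0,\y)--(\w,\y);}}
\newcommand{\Cols}[1]{\foreach \x/\y in {0.5/0,1.5/0,2.5/2}
  {\draw[#1] (\x,4)--(\x,\y);}}
\newcommand{\Diags}[1]{\foreach \x/\y/\xx/\yy in
  {0.5/0/0/0.5,1.5/0/0/1.5,2/0.5/0/2.5,2/1.5/0/3.5,2.5/2/0.5/4,3/2.5/1.5/4,3/3.5/2.5/4}
  {\draw[#1] (\x,\y)--(\xx,\yy);}}

\title{A T-link is a Lorenz link seen from behind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
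Birman and Kofman proved that Lorenz links and T-links coincide. We give a
short direct proof. The rows, columns and diagonals of a Young diagram,
placed in three parallel planes, form a link. Seen from the front, it is the
closed Lorenz braid. Seen from behind, it is the closed T-braid. The proof
uses no induction, braid relations or Markov moves.
\end{abstract}

\section{Introduction}

We follow the conventions of \cite{BK}. Braids run downward, and in the
generator $\sigma_j$ the strand going from position $j$ to position $j+1$
passes in front. Fix a vector of integers
\[
d=(d_1,\dots,d_p),\qquad 1\le d_1\le\dots\le d_p,
\]
and put $q=d_p$ and $n=p+q$. This vector defines two braids.

The \emph{Lorenz braid} $L_d\in B_n$ consists of two families of strands.
The first $p$ strands run from position $i$ to position $i+d_i$, for
$1\le i\le p$. The other $q$ strands run to the remaining positions. Strands
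of the same family do not cross, and the first family passes in front of the
second. The closures of these braids are the \emph{Lorenz links}, that is,
the links carried by the Lorenz template \cite{BW}, \cite[\S2]{BK}. As in
\cite{BK}, parallel copies of orbits are allowed, and the split trivial
loops around the two holes of the template are discarded.

The \emph{T-braid} $T_d\in B_q$ is
\[
T_d=(\sigma_1\cdots\sigma_{d_1-1})(\sigma_1\cdots\sigma_{d_2-1})\cdots
(\sigma_1\cdots\sigma_{d_p-1}).
\]
For $2\le r_1\le\dots\le r_k$ and $s_1,\dots,s_k\ge1$, let
$d=\langle r_1^{s_1},\dots,r_k^{s_k}\rangle$ be the vector in which $r_i$ is
repeated $s_i$ times. Then
$T_d=(\sigma_1\cdots\sigma_{r_1-1})^{s_1}\cdots(\sigma_1\cdots\sigma_{r_k-1})^{s_k}$,
and its closure is by definition the \emph{T-link}
$\mathrm T((r_1,s_1),\dots,(r_k,s_k))$. Allowing entries $d_i=1$ gives no
further links: they contribute empty factors, and if all entries equal $1$
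the closure is the unknot $\mathrm T((2,1))$.

\begin{theorem}[{Birman--Kofman \cite[Theorem 1]{BK}}]
For every $d$, the closures of $L_d\in B_{p+q}$ and $T_d\in B_q$ are
isotopic as oriented links. In particular, the Lorenz link with vector
$\langle r_1^{s_1},\dots,r_k^{s_k}\rangle$ is
$\mathrm T((r_1,s_1),\dots,(r_k,s_k))$. Every Lorenz link is a T-link, and
every T-link is a Lorenz link.
\end{theorem}

\paragraph{Previous proofs.}
Birman and Kofman cut the template into four bands and uncoil them by a
sequence of Markov moves. They then convert the resulting word into $T_d$ by
an induction that uses the braid relations. De Paiva, Hui and Rodr\'iguez
Migueles \cite[\S3]{PHR} treat the more general Lorenz-like templates. They
remove one strand, push the new crossings through the remaining braid, and
iterate. Related equivalences for positroid links are proved in
\cite{CGGS,GL}.

The simplest earlier proof that I know is Razumovsky's \cite{R}. It
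introduces a third class of links, given by grid diagrams, and deforms such
a diagram in two ways. To reach $L_d$, it swings and stretches the edges,
folds the diagram along its diagonal, and carries one of the three resulting
layers round to the other side. To reach $T_d$, it cuts $q$ edges of the
grid diagram and reconnects them through infinity. The word $T_d$ is then
read off one overpass at a time.

\paragraph{What is new.}
The proof below dispenses with the third class of links and with both
deformations, and keeps only the final reading of the word. It rests on the
following observation, which to my knowledge is new.
\begin{quote}
\emph{Draw the Lorenz braid with slopes $\pm1$ and close it by vertical arcs
in front. Turned over rigidly, this link is already the closed T-braid: the
understrands and the closing arcs exchange roles.}
\end{quote}
Two ingredients are borrowed. The Young diagram of a Lorenz braid is
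described by Dehornoy \cite{D}, and a three-layer drawing of the closed
Lorenz braid appears at the end of the first deformation in \cite{R}. No
result from any of these papers is used.

\section{The proof}

We close a braid by \emph{return arcs} that run straight up in front of it,
one for each position. Swinging these arcs out to the side gives the usual
picture of the closure. We allow horizontal pieces in a strand, since they
can be tilted slightly. We also allow the ends of the strands to be at
different levels. Our strands will lie in a polygon that meets each vertical
line in an interval, and each return arc will span one such interval.
Prolonging the strands and return arcs vertically beyond the polygon then
levels the ends, and creates no crossings between strands.

\begin{proof}[Proof of the theorem]
Let the $x$-axis point right, the $y$-axis up, and the $z$-axis toward the
reader. In the $(x,y)$-plane take the Young diagram
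\[
Y=\bigcup_{i=1}^p\,[0,d_i]\times[i-1,i].
\]
Since $d$ is nondecreasing, the boundary of $Y$ consists of two paths from
$(0,0)$ to $(q,p)$, each made of $n$ unit steps up or to the right. Let
$P_m$ be the midpoint of the $m$th step of the upper left path, and $Q_m$
that of the lower right path. Both points lie on the line $x+y=m-\frac12$.
Intersect $Y$ with three families of lines, and orient and lift the
resulting segments as follows.
\[
\begin{array}{l|ll|c|l}
 & \text{line} & & \text{direction} & \text{plane}\\ \hline
\text{diagonals} & x+y=m-\frac12 & (1\le m\le n) & (-1,1) & z=1\\[2pt]
\text{rows}      & y=i-\frac12   & (1\le i\le p) & (1,0)  & z=0\\[2pt]
\text{columns}   & x=j-\frac12   & (1\le j\le q) & (0,-1) & z=-1
\end{array}
\]
Diagonal $m$ runs from $Q_m$ to $P_m$. Exactly one row or column starts at
each $P_m$, exactly one ends at each $Q_m$, and no other segments meet these
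points. Joining the matching ends parallel to the $z$-axis therefore gives
an oriented link $K$. We look at $K$ from two sides
(Figure~\ref{fig}).

\medskip\noindent\textbf{From the front.}
Turn the page $45^\circ$ clockwise. The diagonals now run straight up in
front of everything, in the order $1,\dots,n$ from left to right. The rows
and columns descend, so they form a braid with the diagonals as return arcs.
The rows are parallel, the columns are parallel, and the rows lie in front
of the columns. Row $i$ runs from $(0,i-\frac12)=P_i$ to
$(d_i,i-\frac12)=Q_{i+d_i}$. Thus $K$ is the closure of $L_d$.

\medskip\noindent\textbf{From behind.}
Instead, turn $K$ over by a half-turn about the $x$-axis. Now $x$ increases
to the right, $y$ increases downward, and the order of the layers is
reversed. The columns run straight up in front of everything. The diagonals
descend to the left, and the rows run to the right in front of them. So the
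rows and diagonals form a braid on $q$ strands with the columns as return
arcs, position $j$ being $x=j-\frac12$.

Consider the strip $i-1\le y\le i$, where $Y$ has width $d_i$. The strands
entering at positions $2,\dots,d_i$ follow diagonals one position to the
left. The strand entering at position $1$ follows a diagonal to the left
edge of $Y$, passes in front of those $d_i-1$ strands along row $i$, and
follows a diagonal from the right edge to position $d_i$. Positions beyond
$d_i$ contain only vertical prolongations. So the strip is
$\sigma_1\cdots\sigma_{d_i-1}$. The strips occur in the order $i=1,\dots,p$,
and thus $K$ is the closure of $T_d$.

\medskip
Both views are obtained by rotations of $\mathbb R^3$, so the two oriented
closures are isotopic. The remaining assertions follow because $d$ was
arbitrary.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad}c@{\qquad}c}
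\begin{tikzpicture}[scale=.85,baseline=(current bounding box.center),
                    font=\scriptsize]
\Yshape \Cols{-stealth} \Rows{-stealth} \Diags{-stealth}
\foreach \m/\y in {1/0.5,2/1.5,3/2.5,4/3.5}{\node[left] at (0,\y) {$P_{\m}$};}
\foreach \m/\x in {5/0.5,6/1.5,7/2.5}{\node[above] at (\x,4) {$P_{\m}$};}
\foreach \m/\x/\y in {1/0.5/0,2/1.5/0,5/2.8/2.05}
  {\node[below] at (\x,\y) {$Q_{\m}$};}
\foreach \m/\x/\y in {3/2/0.5,4/2/1.35,6/3/2.5,7/3/3.5}
  {\node[right] at (\x,\y) {$Q_{\m}$};}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=.85,baseline=(current bounding box.center)]
\begin{scope}[rotate=-45]
\Yshape \Cols{strand} \Rows{halo} \Rows{strand} \Diags{back}
\end{scope}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=.85,baseline=(current bounding box.center)]
\begin{scope}[yscale=-1]
\Yshape \Diags{strand} \Rows{halo} \Rows{strand} \Cols{back}
\end{scope}
\end{tikzpicture}
\\ \noalign{\medskip}
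the three families & from the front & from behind
\end{tabular}
\caption{The link $K$ for $d=(2,2,3,3)$. Return arcs are dashed and lie in
front. From the front we see the Lorenz braid with overstrands $1\to3$,
$2\to4$, $3\to6$, $4\to7$. From behind we see
$\sigma_1\cdot\sigma_1\cdot\sigma_1\sigma_2\cdot\sigma_1\sigma_2$.}
\label{fig}
\end{figure}

\section{Complements}

Nothing in this section is needed for the theorem.

\paragraph{Duality is the third view.}
Let $d^*$ list the column lengths of $Y$ in nondecreasing order. The return
arcs of a closed braid can be swung round from the front to the back, so we
may move the diagonals of $K$ to the plane $z=-2$. Now turn the page
$90^\circ$ counterclockwise. The rows run straight up in front. The columns
run to the right in the middle layer, aligned on the left with the shortest
on top. The diagonals descend to the left at the back. This is exactly the
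view from behind for the vector $d^*$, so $T_d$ and $T_{d^*}$ have the same
closure. This is the duality of \cite[Corollary~4]{BK}, which Baader
\cite{B} also interprets as transposition of a Young diagram. Thus $L_d$,
$T_d$ and $T_{d^*}$ correspond to the three choices of return arcs:
diagonals, columns and rows.

\paragraph{Skew diagrams.}
The left side of $Y$ need not be straight. Take integers
$0=c_1\le\dots\le c_p$ with $c_{i+1}<d_i$ for $i<p$, and let
$Y=\bigcup_i[c_i,d_i]\times[i-1,i]$. The boundary again consists of two paths
of steps up or to the right, so the proof applies. Row $i$ now runs from
$P_{i+c_i}$ to $Q_{i+d_i}$, and strip $i$ involves the positions
$c_i+1,\dots,d_i$. Hence the $n$-braid with $p$ mutually noncrossing
overstrands $i+c_i\to i+d_i$ and $q$ mutually noncrossing understrands has
the same closure as
\[
\prod_{i=1}^p(\sigma_{c_i+1}\cdots\sigma_{d_i-1})\in B_q .
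\]

\paragraph{Markov moves.}
The picture gives an isotopy, but not the sequence of destabilizations that
the proofs in \cite{BK,PHR} produce along the way. For readers who want that
sequence, the strand removal of \cite{PHR} can be condensed into one
identity. This also checks the signs and the order of the factors
independently of the picture.

Put $\delta_r=\sigma_1\cdots\sigma_{r-1}$, and let $\beta^+$ denote the word
$\beta$ with every index raised by one. For $\beta\in B_r$ the braid
relations give $\delta_{r+1}\beta=\beta^+\delta_{r+1}$. Therefore
\[
\alpha^+\delta_{r+1}\,\beta=(\alpha\beta)^+\,\sigma_1\,\delta_r^+ ,
\]
which contains $\sigma_1$ only once and destabilizes to
$\alpha\beta\delta_r$. Take $r=d_i$, $\alpha=L_{(d_{i+1},\dots,d_p)}$ and
$\beta=\delta_{d_1}\cdots\delta_{d_{i-1}}$, with $\alpha=1\in B_q$ when
$i=p$. Since $\alpha^+\delta_{r+1}=L_{(d_i,\dots,d_p)}$, the move is
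\[
L_{(d_i,\dots,d_p)}\,\delta_{d_1}\cdots\delta_{d_{i-1}}
\ \longrightarrow\
L_{(d_{i+1},\dots,d_p)}\,\delta_{d_1}\cdots\delta_{d_i}.
\]
For $i=1,\dots,p$ these moves lead from $L_d$ to $T_d$.

\end{document}
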